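# A short proof of Enayat's theorems on condensable models of set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enayat proved that if ZFC + "there is an inaccessible cardinal" has a well-founded model, then some countable model of ZFC is both definably well-founded and cofinally condensable. We give a self-contained proof from three short lemmas. It uses no satisfaction classes, overspill, coded types or omitting types. The same method gives a short proof of Enayat's characterization of the countable condensable models of ZF.

## 1. Introduction

Let $M\models\mathrm{ZF}$. For an ordinal $\alpha$ of $M$, put $M(\alpha)=(V_\alpha,\in)^M$. An element of $M$ is *standard* if no infinite $\in^M$-descending sequence starts at it. The standard elements form the well-founded part $W$, which we identify with its transitive collapse. The model is *nonstandard* if it has a nonstandard element. Let $\mathbb L_M$ be the set of formulas of $\mathbb L_{\infty,\omega}$, with finitely many free variables, that belong to $W$. The model $M$ is

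- *condensable* if $M\cong M(\alpha)\prec_{\mathbb L_M}M$ for some ordinal $\alpha$ of $M$;
- *cofinally condensable* if this holds for unboundedly many $\alpha$;
- *definably well-founded* if every element that is first-order definable without parameters is standard.

### Previous results

By work of Barwise and Schlipf [2, 9], every countable recursively saturated model of ZF is cofinally condensable. Such models are $\omega$-nonstandard, and Gorbow asked for an $\omega$-standard model with $M\cong M(\alpha)\prec M$ for unboundedly many $\alpha$. Enayat [5] answered the question with the first of the following theorems.

**Theorem A (Enayat).** *If ZFC + "there is an inaccessible cardinal" has a well-founded model, then there is a countable model of ZFC that is definably well-founded and cofinally condensable.*

**Theorem B (Enayat).** *For a countable $M\models\mathrm{ZF}$, the following are equivalent.*

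- **(a)** *$M$ is condensable.*
- **(b)** *$M$ is cofinally condensable.*
- **(c)** *$M$ is nonstandard, and $M(\alpha)\prec_{\mathbb L_M}M$ for unboundedly many $\alpha$.*
- **(d)** *$M$ is nonstandard and $W$-saturated, and $M\models\mathrm{ZF}(\mathbb L_M)$.*
- **(e)** *$M$ has an amenable $\gamma$-satisfaction class for some nonstandard ordinal $\gamma$.*

The terms in (d) and (e) are defined in Section 4 and are not needed before then.

The proofs in [5] are the only earlier ones I know. There, Theorem A rests on an isomorphism criterion [5, Lemma 3.1] for models that carry suitable infinitary satisfaction classes. At each step of the back-and-forth, an infinitary type is coded in one model, moved to the other, and realized by overspill. The criterion is applied to a model obtained from a theorem of Hutchinson [6], which is quoted. Theorem B uses a second isomorphism criterion, for $W$-saturated models.

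### What is new

The theorems are Enayat's. The contribution here is a simpler proof.

Write $A\sqsubseteq B$ if $A$ is a substructure of $B$ and every finite tuple from $A$ is fixed by some isomorphism of $A$ onto $B$. Isomorphisms preserve all formulas, so $A\sqsubseteq B$ implies both $A\cong B$ and $A\prec_{\mathbb L_{\infty,\omega}}B$. Thus $M$ is cofinally condensable whenever

$$M(\alpha)\sqsubseteq M\quad\text{for unboundedly many ordinals }\alpha\text{ of }M.\tag{$*$}$$

For Theorem A we prove $(*)$ directly, so no infinitary syntax is needed. A set-valued invariant, defined by a one-line recursion, replaces the satisfaction classes. Each back-and-forth step then uses only the fact that equal sets have the same members. In place of Hutchinson's theorem we use one ultrapower with an explicit descending sequence.

For Theorem B we show that (a), (b) and (c) are equivalent to $(*)$, without saturation, satisfaction classes or extensions of $M$. Conditions (d) and (e) mention the first two notions in their statements. Our treatment of them streamlines Enayat's arguments and needs no further isomorphism construction.

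### Sources of the ideas

The plan of making an inaccessible cardinal nonstandard and reflecting below it comes from [5]. The invariants are a form of Scott's back-and-forth types; see [1, Chapter VII] and Nadel [8]. Running a back-and-forth along an ill-founded ordinal is a known device, used for example by Chan [3]. Enayat [4] showed that ultrapowers yield Hutchinson's theorem for models of ZFC. The order-type trick in Lemma 3 is the one used to show that the ideal of bounded sets is not precipitous; see [7, Chapter 22]. We prove everything we use from these sources.

## 2. Proof of Theorem A

The following definitions are made in ZF. For a finite sequence $\bar a$, let

$$\operatorname{at}(\bar a)=\big\langle\{(i,k):a_i=a_k\},\ \{(i,k):a_i\in a_k\}\big\rangle\in V_\omega .$$

For a set $A$ and finite sequences $\bar a$ from $A$, define by recursion on $\beta$

$$t^A_\beta(\bar a)=\Big\langle \operatorname{at}(\bar a),\ \big\{\langle\gamma,t^A_\gamma(\bar a b)\rangle:\gamma<\beta,\ b\in A\big\}\Big\rangle .$$

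An element $A$ of a model $N$ is also regarded, from outside, as the structure $(\{x:x\in^N A\},\in^N)$.

**Lemma 1.** *Let $N\models\mathrm{ZF}$ be countable, let $\tau$ be a nonstandard ordinal of $N$, and let $A\subseteq B$ be nonempty sets of $N$. If $\bar a$ is a finite tuple from $A$ and $N\models t^A_\tau(\bar a)=t^B_\tau(\bar a)$, then some isomorphism of $A$ onto $B$ fixes $\bar a$.*

*Proof.* Fix ordinals $\tau=\tau_0>\tau_1>\cdots$ of $N$. Starting from $\bar a_0=\bar b_0=\bar a$, we build tuples satisfying, in $N$,

$$t^A_{\tau_n}(\bar a_n)=t^B_{\tau_n}(\bar b_n).$$

Given $a\in A$, the pair $\langle\tau_{n+1},t^A_{\tau_{n+1}}(\bar a_na)\rangle$ belongs to the second component of the left side, and hence to that of the right side. So it equals $\langle\tau_{n+1},t^B_{\tau_{n+1}}(\bar b_nb)\rangle$ for some $b\in B$, and we can continue with $\bar a_na$ and $\bar b_nb$. Symmetrically, we can prescribe $b$ and find $a$.

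Alternate these steps so as to exhaust the countable sets $A$ and $B$. Since $\operatorname{at}(\bar a_n)=\operatorname{at}(\bar b_n)$ for all $n$, the union of the maps $\bar a_n\mapsto\bar b_n$ is an isomorphism. ∎

**Lemma 2 (ZFC).** *Let $\lambda$ be strongly inaccessible and $\tau<\lambda$. For unboundedly many $\delta<\lambda$, we have $t^{V_\delta}_\tau(\bar a)=t^{V_\lambda}_\tau(\bar a)$ for all finite sequences $\bar a$ from $V_\delta$.*

*Proof.* Write $t$ for $t^{V_\lambda}$. Let $P_\beta$ be the set of all pairs $\langle\gamma,t_\gamma(\bar c)\rangle$ with $\gamma<\beta$ and $\bar c$ from $V_\lambda$. Since $t_\beta$ takes values in $V_\omega\times\mathcal P(P_\beta)$, induction and inaccessibility give $|P_\beta|<\lambda$ for all $\beta<\lambda$.

Hence, for each $\xi<\lambda$, there are fewer than $\lambda$ triples $\langle\bar a,\gamma,t_\gamma(\bar ab)\rangle$ with $\bar a$ from $V_\xi$, $\gamma<\tau$ and $b\in V_\lambda$. Choose $h(\xi)$ with $\xi<h(\xi)<\lambda$ such that each of these triples arises from some $b\in V_{h(\xi)}$.

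For any $\xi<\lambda$, put $\delta=\sup_n h^n(\xi)$. Then $\xi<\delta<\lambda$, and for all $\bar a$ from $V_\delta$ and $\gamma<\tau$,

$$\{t_\gamma(\bar ab):b\in V_\delta\}=\{t_\gamma(\bar ab):b\in V_\lambda\}.$$

Induction on $\beta\le\tau$ now gives $t_\beta^{V_\delta}(\bar a)=t_\beta(\bar a)$ for all $\bar a$ from $V_\delta$. ∎

**Lemma 3.** *Let $K$ be a countable transitive model of ZFC in which $\lambda$ is strongly inaccessible. There is an elementary embedding $j$ of $K$ into a countable model $N$ such that $j(\lambda)$ is nonstandard and $j(x)$ is standard for every $x\in V_\lambda^K$.*

*Proof.* List as $f_0,f_1,\dots$ all functions in $K$ from $\lambda$ into a member of $V_\lambda^K$. We choose unbounded subsets $\lambda=X_0\supseteq X_1\supseteq\cdots$ of $\lambda$, each in $K$. For $\xi<\lambda$, let $g_n(\xi)$ denote the order type of $X_n\cap\xi$.

Given $X_n$, the set

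$$Y=\{\xi\in X_n:g_n(\xi)\text{ is a successor ordinal}\}$$

is unbounded and belongs to $K$. In $K$, the function $f_n$ takes fewer than $\lambda$ values, so it is constant on some unbounded $X_{n+1}\subseteq Y$.

Suppose $\xi\in Y$ and $g_n(\xi)=\beta+1$. Then $Y\cap\xi$ consists of the elements of $X_n$ in positions $\gamma+1$ for $\gamma<\beta$, so it has order type $\beta$. Therefore

$$g_{n+1}(\xi)<g_n(\xi)\qquad\text{for all }\xi\in X_{n+1}.\tag{1}$$

The sets $X_n$ generate an ultrafilter $U$ on $\mathcal P(\lambda)\cap K$, since every characteristic function in $K$ is on our list. Let $N$ be the ultrapower of $K$ by $U$, formed with the functions in $K$. It is countable. Since $K\models\mathrm{ZFC}$, Łoś's theorem holds, and the canonical map $j:K\to N$ is elementary. By (1),

$$j(\lambda)>[g_0]>[g_1]>\cdots,$$

so $j(\lambda)$ is nonstandard.

If $x\in V_\lambda^K$, every member of $j(x)$ is represented by some $f_n:\lambda\to x$, and so equals $j(y)$ for some $y\in x$. By $\in$-induction, $j(x)$ is standard. ∎

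**Proof of Theorem A.** By Löwenheim–Skolem and the Mostowski collapse, there is a countable transitive $K\models\mathrm{ZFC}$ with an inaccessible $\lambda$. Passing to $L^K$ if necessary, we may assume that $\lambda$ is strongly inaccessible in $K$. Take $j:K\to N$ from Lemma 3, and let $M=N(j(\lambda))$.

The map $j$ embeds $V_\lambda^K$ elementarily into $M$. So $M$ is a countable model of ZFC, and each of its definable elements is $j(x)$ for some $x\in V_\lambda^K$. Thus $M$ is definably well-founded.

Choose a nonstandard $\tau<j(\lambda)$ and apply Lemma 2 inside $N$. For each of the unboundedly many $\delta<j(\lambda)$ that it provides, Lemma 1 gives $M(\delta)=N(\delta)\sqsubseteq M$. So $(*)$ holds, and $M$ is cofinally condensable. ∎

## 3. Theorem B: conditions (a), (b) and (c)

From now on, $M\models\mathrm{ZF}$ is countable and $\mathbb L=\mathbb L_M$. Formulas are built from atomic formulas in the variables $x_0,x_1,\dots$ by $\neg$, $\exists$ and conjunctions of sets of formulas. The other connectives and $\forall$ are abbreviations. We use three elementary facts.

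- **(F1)** A set of $M$ whose members are all standard is standard. Hence a formula formed in $M$ by applying one formation rule to formulas of $\mathbb L$ is again in $\mathbb L$.
- **(F2)** For $A\in M$, the model $M$ correctly computes satisfaction of $\mathbb L$-formulas in $A$. This follows by induction on formulas.
- **(F3)** (Overspill.) If $M$ is nonstandard, a definable property of all standard ordinals holds of some nonstandard ordinal. Otherwise there would be a least nonstandard ordinal, contrary to (F1).

**Lemma 4.** *If $M$ is nonstandard and $A\prec_{\mathbb L}B$ are sets of $M$, then $A\sqsubseteq B$.*

*Proof.* Inside $M$, define Scott's formulas for finite sequences $\bar c$ from $A$:

$$\sigma_{\beta,\bar c}(\bar x)\ =\ \Delta_{\bar c}(\bar x)\wedge\bigwedge_{\gamma<\beta}\Big(\bigwedge_{b\in A}\exists y\,\sigma_{\gamma,\bar cb}(\bar x,y)\ \wedge\ \forall y\bigvee_{b\in A}\sigma_{\gamma,\bar cb}(\bar x,y)\Big).$$

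Here $\Delta_{\bar c}$ is the conjunction of the atomic and negated atomic formulas true of $\bar c$. This transcribes the definition of $t$. By induction in $M$, for every set $E$ and every $\bar e$ from $E$ of the same length as $\bar c$,

$$E\models\sigma_{\beta,\bar c}(\bar e)\iff t^E_\beta(\bar e)=t^A_\beta(\bar c).$$

If $\beta$ and the length of $\bar c$ are standard, then $\sigma_{\beta,\bar c}\in\mathbb L$, by (F1) and induction on $\beta$. (Conjunctions are taken over sets of formulas, so the index set $A$ is not part of the formula.)

Fix a finite tuple $\bar a$ from $A$. For standard $\beta$, the formula $\sigma_{\beta,\bar a}$ holds of $\bar a$ in $A$, hence in $B$, and so $t^A_\beta(\bar a)=t^B_\beta(\bar a)$. By overspill this equation holds for some nonstandard $\beta$. Now apply Lemma 1. ∎

A condensable model is nonstandard, because an isomorphism $f:M\to M(\alpha)$ gives $\alpha>f(\alpha)>f(f(\alpha))>\cdots$. So $(*)$ implies (b), and (b) implies both (a) and (c). Two implications remain.

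**(a) implies $(*)$.** Suppose $M\cong M(\alpha)\prec_{\mathbb L}M$. Every isomorphism $f:M\to M(\alpha)$ carries the pair $(M,M(\alpha))$ onto the pair $(M(\alpha),M(f(\alpha)))$.

Fix one such $f$. Then $M(f(\alpha))\prec_{\mathbb L}M(\alpha)$. Both are sets of $M$, so Lemma 4 gives $M(f(\alpha))\sqsubseteq M(\alpha)$. Pulling back by $f$, we get $M(\alpha)\sqsubseteq M$.

Given $\xi<\alpha$, we can therefore choose an isomorphism $g:M\to M(\alpha)$ that fixes $\xi$. Then $\xi<g(\alpha)<\alpha$ and $M(g(\alpha))\sqsubseteq M(\alpha)$. Thus $(*)$ holds for $M(\alpha)$, and hence for its isomorphic copy $M$. ∎

**(c) implies $(*)$.** Let $C=\{\alpha:M(\alpha)\prec_{\mathbb L}M\}$. By Lemma 4, $M(\beta)\sqsubseteq M(\gamma)$ whenever $\beta\le\gamma$ are in $C$. Fix $\alpha\in C$. Let $F$ consist of all finite restrictions of isomorphisms $f:M(\alpha)\to M(\beta)$ with $\beta\in C$.

Then $F$ is a back-and-forth system between $M(\alpha)$ and $M$. "Forth" is immediate. For "back", take $f{\restriction}\bar a\in F$ with $f:M(\alpha)\to M(\beta)$, and let $b\in M$. Choose $\gamma\ge\beta$ in $C$ with $b\in M(\gamma)$, and an isomorphism $g:M(\beta)\to M(\gamma)$ fixing $f(\bar a)$. Then $g\circ f$ extends $f{\restriction}\bar a$ and has $b$ in its range.

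By countability, every member of $F$ extends to an isomorphism $M(\alpha)\to M$. Since $F$ contains the identity on each finite subset of $M(\alpha)$, we have $M(\alpha)\sqsubseteq M$. ∎

## 4. Theorem B: conditions (d) and (e)

We recall the definitions from [5].

The theory $\mathrm{ZF}(\mathbb L)$ is ZF with Separation and Collection for all $\mathbb L$-formulas. A class $S\subseteq M$ is *amenable* if $(M,S)$ satisfies Separation and Collection in the expanded first-order language.

A set $p(x,\bar y)\subseteq\mathbb L$ is *coded* if it is the set of standard members of some $c\in M$. The model $M$ is *$W$-saturated* if, for every coded $p$ and all parameters $\bar a$, the type $p(x,\bar a)$ is realized whenever $(p\cap w)(x,\bar a)$ is realized for each $w\in W$.

Inside $M$, the *depth* of a formula is the least ordinal above the depths of its immediate subformulas. The formulas of depth $<\beta$ form a set $D(\beta)$. A *sentence* is a formula with parameters substituted for its free variables. Let $\Theta(u,S)$ be the first-order statement of Tarski's clauses:

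> $u$ is a true atomic sentence; or $u=\neg v$ and not $S(v)$; or $u=\bigwedge\Psi$ and $S(v)$ for all $v\in\Psi$; or $u=\exists x\,v(x)$ and $S(v(a))$ for some $a$.

A class $S$ is a *$\gamma$-satisfaction class* if $(M,S)\models S(u)\leftrightarrow\Theta(u,S)$ for all sentences $u$ of depth $<\gamma$. By induction, such an $S$ agrees with truth in $M$ on all $\mathbb L$-formulas of depth $<\gamma$.

For standard $\beta$, induction on depth shows that there is exactly one $\beta$-satisfaction class consisting of sentences of depth $<\beta$. This class is $\mathbb L$-definable. To see this, form in $M$ the formulas

$$\varepsilon_\beta(x)=\forall y\Big(y\in x\leftrightarrow\bigvee_{\gamma<\beta}\varepsilon_\gamma(y)\Big),$$

$$\mathrm{Sat}_\beta(u)=(u\text{ is a sentence})\wedge\bigvee_{\gamma<\beta}\big(\varepsilon_\gamma(\operatorname{depth}u)\wedge\Theta(u,\mathrm{Sat}_\gamma)\big).$$

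By (F1) and induction on standard $\beta$, both lie in $\mathbb L$, the first defines $\beta$, and the second defines the required class.

We finish the proof by showing (a) ⇒ (e) ⇒ (d) ⇒ (c).

**(a) implies (e).** Suppose $M\cong M(\alpha)\prec_{\mathbb L}M$, so $\alpha$ is nonstandard. First, $M(\alpha)$ satisfies Collection for $\mathbb L$. Indeed, if $M(\alpha)\models\forall x\in m\,\exists y\,\varphi$, then $z=V_\alpha$ witnesses $\exists z\,\forall x\in m\,\exists y\in z\,\varphi$ in $M$, and this statement passes down to $M(\alpha)$.

For $\beta<\alpha$, let $S_\beta\in M$ be the set of sentences of depth $<\beta$, with parameters in $V_\alpha$, that $M$ regards as true in $V_\alpha$. It is a $\beta$-satisfaction class on $M(\alpha)$. The structure $(M(\alpha),S_\beta)$ satisfies Separation, because $S_\beta\in M$ and $V_\alpha$ is closed under subsets in $M$. For standard $\beta$ it also satisfies Collection, because $\mathrm{Sat}_\beta$ defines $S_\beta$ in $M(\alpha)$.

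Apply overspill to the statement

> $\beta<\alpha$, and $(V_\alpha,\in,S_\beta)$ satisfies every first-order Collection axiom with Gödel number less than $\beta$.

It holds for every standard $\beta$, since the axioms concerned are then standard. So it holds for a nonstandard $\gamma$, and $S_\gamma$ is an amenable $\gamma$-satisfaction class on $M(\alpha)$. As $M\cong M(\alpha)$, (e) follows.

**(e) implies (d).** Let $S$ witness (e). Each $\mathbb L$-formula $\varphi(\bar x)$ is equivalent in $(M,S)$ to the first-order formula $S(\varphi(\bar x))$, with $\varphi$ as a parameter. So $M\models\mathrm{ZF}(\mathbb L)$.

Let $c$ code $p$, and suppose that $(p\cap w)(x,\bar a)$ is realized for every $w\in W$. For every standard $\beta$ we have $V_\beta^M\in W$, and so

$$(M,S)\models\exists x\ \forall\varphi\in c\cap V_\beta\ \ S(\varphi(x,\bar a)),$$

where $\varphi$ ranges over formulas with free variables among $x,\bar y$. By amenability, (F3) holds in $(M,S)$, so this statement holds for some nonstandard $\beta$. Its witness realizes $p(x,\bar a)$.

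**(d) implies (c).** Fix an ordinal $\xi$ of $M$. After renaming variables, we need only consider formulas $\varphi(\bar z)$ that avoid two reserved variables $x,y$. Let $\rho_\varphi(x)$ be the formula $\forall\bar z\in V_x\,(\varphi\leftrightarrow\varphi^{V_x})$, and put

$$p(x,y)=\{x\text{ is an ordinal above }y\}\cup\{\rho_\varphi(x):\varphi\in\mathbb L\}.$$

This type is coded by the set formed in the same way in $M$ with $D(\tau)$ in place of $\mathbb L$, for any nonstandard $\tau$.

Let $w\in W$. By (F1), the formulas $\varphi$ with $\rho_\varphi\in w$ all have depth below some standard $\beta$. The class $S$ defined by $\mathrm{Sat}_\beta$ is amenable, since $M\models\mathrm{ZF}(\mathbb L)$.

Work in $(M,S)$. By Collection, for each $\eta$ there is a least $h(\eta)>\eta$ with this property: for $\psi\in D(\beta)$ and $\bar a$ from $V_\eta$, if $S(\psi(b,\bar a))$ holds for some $b$, then it holds for some $b\in V_{h(\eta)}$. Put $\delta=\sup_n h^n(\xi)$.

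The Tarski–Vaught induction shows that $M(\delta)$ and $M$ agree on all $\mathbb L$-formulas of depth $<\beta$ with parameters in $M(\delta)$. So $\delta$ realizes $(p\cap w)(x,\xi)$. By $W$-saturation, some $\alpha$ realizes $p(x,\xi)$. Then $\alpha>\xi$ and $M(\alpha)\prec_{\mathbb L}M$. This proves (c) and completes the proof of Theorem B. ∎

## References

1. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
2. J. Barwise and J. Schlipf, An introduction to recursively saturated and resplendent models, *J. Symbolic Logic* 41 (1976).
3. W. Chan, Bounds on Scott ranks of some Polish metric spaces, arXiv:1906.04351.
4. A. Enayat, On certain elementary extensions of models of set theory, *Trans. Amer. Math. Soc.* 283 (1984).
5. A. Enayat, Condensable models of set theory, arXiv:1910.04029.
6. J. E. Hutchinson, Elementary extensions of countable models of set theory, *J. Symbolic Logic* 41 (1976).
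7. T. Jech, *Set Theory*, third edition, Springer, 2003.
8. M. Nadel, Scott sentences and admissible sets, *Ann. Math. Logic* 7 (1974).
9. J. Schlipf, Toward model theory through recursive saturation, *J. Symbolic Logic* 43 (1978).
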